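\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bb}[1]{\mathbf{#1}}
\newcommand{\frk}[1]{\mathfrak{#1}}
\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\wh}[1]{\widehat{#1}}

\title{Local finiteness and two-generated modal algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Maksimova, a variety of $\msf{S4}$-algebras is locally finite as soon as its free one-generated algebra is finite. One generator is not enough for arbitrary modal algebras, and Shapirovsky asked whether two are. We answer this question in the negative: there is a variety of reflexive unimodal algebras whose free two-generated algebra is finite and whose free three-generated algebra is infinite. On the positive side, we determine the exact number of generators needed for $\msf{S5}_2$ and $\msf{KTB}$, the two cases singled out by Bezhanishvili and Meadors. A variety of $\msf{S5}_2$-algebras is locally finite iff its free one-generated algebra is finite, iff it validates one of an explicit sequence of one-variable formulas. A variety of $\msf{KTB}$-algebras is locally finite iff its free two-generated algebra is finite, and here one generator does not suffice.
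\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Segerberg--Maksimova theorem \cite{Seg71,Mak75} describes the locally finite varieties of $\msf{S4}$-algebras as those of finite depth. It also has a purely algebraic form. Call a variety \emph{$n$-finite} if its free $n$-generated algebra is finite, so that local finiteness means $n$-finiteness for all $n$. Then a variety of $\msf{S4}$-algebras is locally finite iff it is $1$-finite (see \cite[Sec.~12.4]{CZ97}). Unlike finite depth, the algebraic form can be stated for any variety of modal algebras, and it is natural to ask how far it extends.

Shapirovsky \cite{Sha21} constructed a $1$-finite variety of unimodal algebras that is not locally finite. He asked whether $2$-finiteness implies local finiteness (\cite{Sha21}, \cite[Problem~3.5]{Sha22}). There were reasons to expect that it might. The standard necessary conditions for local finiteness, namely pretransitivity, finite height, and the reducible path property, all follow from $2$-finiteness (see \cite{SS16} and the survey \cite{Sha25}). The same question for Heyting algebras was raised by G.~Bezhanishvili and Grigolia \cite{BG05} and answered negatively by Hyttinen and Quadrellaro \cite{HQ23}. But the G\"odel translation cannot carry their examples to modal algebras, since it lands in $\msf{S4}$, where one generator is enough.

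Our main result (Theorem~\ref{thm:main}) is that the answer to Shapirovsky's question is negative. We construct a reflexive Kripke frame whose complex algebra has an infinite three-generated subalgebra, although its two-generated subalgebras have bounded size. Consequently, there is a finitely axiomatizable normal extension of $\msf{T}$ that has finitely many nonequivalent formulas in two variables and is not locally tabular.

On the positive side, we consider $\msf{S5}_2$, the fusion of $\msf{S5}$ with itself, and $\msf{KTB}$. In their study of monadic $\msf{S4}$, G.~Bezhanishvili and Meadors \cite{BM23} point to local finiteness for these two logics as open problems. They use the first as a measure of difficulty for $\msf{MS4}$, as does Meadors \cite{Mea24} for $\msf{MS4}$ with the Barcan axiom. We show in Section~\ref{sec:s52} that the algebraic form of the Segerberg--Maksimova theorem holds verbatim for $\msf{S5}_2$, and we give explicit formulas that replace those of finite depth. This extends what was known for the product $\msf{S5}^2$ \cite{Bez02}; for a one-variable criterion for products of locally tabular logics see \cite{SS24}. In Section~\ref{sec:ktb} we show that for $\msf{KTB}$ exactly two generators are needed. The proof uses M\"ahlmann's description \cite{Mah25} of the obstructions to bounded shrub-depth. Thus symmetry of the accessibility relation, which our counterexample lacks, changes the answer to Shapirovsky's question. Some remaining problems are listed in Section~\ref{sec:conclusion}.

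\section{Preliminaries}

We refer to \cite{CZ97,BRV01} for modal algebras and J\'onsson--Tarski duality. All signatures are finite. A \emph{frame} is a set $X$ with binary relations $R_1,\dots,R_m$. Its \emph{complex algebra} $\frk F^+$ is the powerset of $X$ with the operators $\lozenge_l Z=R_l^{-1}(Z)$. The dual descriptive frame of a modal algebra $\frk A$ is denoted by $\frk A_*$. We identify $\frk A$ with the algebra of clopen subsets of $\frk A_*$, which is a subalgebra of $(\frk A_*)^+$.

The following is standard (see \cite[Sec.~14]{Mal73}).

\begin{lemma}\label{lem:malcev}
The variety generated by a class $\mathcal K$ of modal algebras is $n$-finite iff there is a finite bound on the size of the $n$-generated subalgebras of members of $\mathcal K$.
\end{lemma}

A subalgebra of an algebra of subsets of $X$ is $n$-generated iff it is generated by a partition of $X$ into at most $2^n$ sets. We think of such a partition as a \emph{coloring} of $X$. In particular, two generators amount to four colors.

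In our unimodal frames each point will see almost every point, so it is convenient to work with the complement of the relation.

\begin{definition}
Let $(X,R)$ be a frame. For $x\in X$ and $Z\subseteq X$ put
\[
N(x)=X\setminus R(x),\qquad D(Z)=\{x\in X: Z\subseteq N(x)\}=X\setminus\lozenge Z.
\]
We call $Z$ \emph{small} if it is nonempty and contained in $N(x)$ for some $x$.
\end{definition}

A nonempty subset of a small set is small, and $D(Z)=\varnothing$ if $Z$ is nonempty and not small. Therefore, the unions of members of a finite partition of $X$ form a subalgebra of $(X,R)^+$ iff $D(Z)$ is such a union for every small member $Z$. These are the \emph{tuned} partitions of \cite{SS16}.

\section{A frame that is not 3-finite}

In this section we describe the counterexample and show that its complex algebra is not locally finite.

\begin{construction}\label{con:frame}
Let $K=2^{123}$. For each $i\in\mathbb Z/K\mathbb Z$ take eight copies of $\omega$,
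\[
P_i,\quad M_i,\quad A_i,\quad C_i,\quad M_i',\quad A_i',\quad C_i',\quad F_i,
\]
all these sets being pairwise disjoint. We call them \emph{sorts}. The union of the eight sorts is the $i$-th \emph{block}, and
\[
U_i=A_i\cup C_i\cup A_i'\cup C_i'\cup F_i
\]
is its \emph{core}. Arrange the $8K$ sorts in a cycle in the order displayed, with $P_{i+1}$ following $F_i$, and write $S^-$ for the sort preceding $S$. Each point $x$ of a sort has an \emph{index} in $\omega$. Let $x^-$ and $x^+$ be the points with the same index in the preceding and in the following sort. Let ${\uparrow}x$ be the set of points in the sort of $x$ whose index is at least that of $x$. Define $N(x)$ as follows:
\[
\begin{array}{l|l}
\text{sort of }x & N(x)\\ \hline
P_i,\ M_i,\ M_i' & \{x^-\}\\
A_i,\ A_i' & P_i\cup{\uparrow}(x^-)\\
C_i & P_i\cup M_i\cup\{x^-\}\\
C_i' & P_i\cup M_i'\cup\{x^-\}\\
F_i & P_i\cup\{x^-\}
\end{array}
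\]
Finally, for each point $x$ of a sort add a new point $x^*$, its \emph{twin}, and put $N(x^*)=N(x)$. Twins belong to no sort and to no block. For a set $Y$ without twins, let $\wh Y=Y\cup\{y^*:y\in Y\}$. Let $X$ be the set of all points, twins included, and let $\frk F=(X,R)$, where $xRy$ iff $y\notin N(x)$.
\end{construction}

The relation $R$ is reflexive, and every point sees every twin. The use of points that are seen from everywhere, in order to make one color useless, goes back to the example in \cite{Sha21}.

The next lemma is read off from the table.

\begin{lemma}\label{lem:small}
Let $Z$ be small. Then $Z$ lies in a single block $i$ and contains at most one point of $U_i$. Moreover, one of the following holds.
\begin{enumerate}
\item[(a)] $Z$ contains a point $z\in U_i$, and $D(Z)=\wh{\{z^+\}}$.
\item[(b)] $Z\subseteq P_i\cup M_i$, $Z$ meets $M_i$, and $D(Z)=\wh{C_i}\cup\wh I$, where $I$ is the set of points of $A_i$ whose index is at most the least index in $Z\cap M_i$; or the same holds with $M_i',A_i',C_i'$ in place of $M_i,A_i,C_i$.
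\item[(c)] $Z\subseteq P_i$ and $D(Z)=\wh{U_i}\cup\wh J$, where $J=\{z^+\}$ if $Z=\{z\}$, and $J=\varnothing$ if $|Z|>1$.
\end{enumerate}
In particular, a set containing a twin, or two points of $\wh{U_i}$, is not small.
\end{lemma}

\begin{lemma}\label{lem:three}
$\frk F^+$ has an infinite three-generated subalgebra.
\end{lemma}

\begin{proof}
Use five color classes: the set of twins, $M_0$, $\bigcup_{i\ne0}M_i$, $A=\bigcup_i(A_i\cup A_i')$, and the rest. We show by induction on $n$ that the subalgebra $\frk A$ they generate contains $\{x\}$ for every point $x$ of index $n$.

Suppose this holds for all smaller indices. Then the set $Z$ of points of $M_0$ of index at least $n$ is in $\frk A$. By Lemma~\ref{lem:small}, $D(Z)\cap A$ consists of the points of $A_0$ of index at most $n$. Removing those of smaller index, we obtain the singleton of index $n$ in $A_0$.

It remains to see that if $z$ has index $n$ and $\{z\}\in\frk A$, then $\{z^+\}\in\frk A$. If $z$ is in a core, remove the twins from $D(\{z\})$. If $z$ is in $M_i$ or $M_i'$, remove the points of smaller index from $D(\{z\})\cap A$. If $z\in P_i$, intersect $D(\{z\})$ with $\bigcup_jM_j$.
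\end{proof}

\begin{remark}
Here is the idea behind the construction. To generate infinitely many sets, one has to pass singletons around the cycle again and again. Suppose that only four colors are available. One of them is needed to start the process. A lone singleton in $P_i$ does not separate its successor from the core $U_i$. As a result, the process can continue only if nearly all cores are colored, up to one point, with just two colors (Lemma~\ref{lem:rich}). Because of the twins, such a core has in effect a single color. It then passes on fewer singletons than it receives (Lemma~\ref{lem:good}), and a long run of such cores stops the process. We have made no attempt to optimize $K$.
\end{remark}

\section{Two-generated subalgebras}

Fix a coloring $c$ of $X$ with four colors, and let $\frk A$ be the subalgebra of $\frk F^+$ generated by the color classes. We will bound $|\frk A|$ independently of $c$.

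\begin{definition}
Define finite partitions $\Pi_n$ of $X$ as follows. Let $\Pi_0=\{X\}$. The \emph{$n$-type} of a point $x$ is
\[
\tau_n(x)=\{Z\in\Pi_n: Z\subseteq N(x)\}.
\]
Two points are in the same member of $\Pi_{n+1}$ iff they have the same color and the same $n$-type. Members of $\Pi_n$ are called \emph{$n$-classes}. For a sort $S$, let $s_n(S)$ be the number of small $n$-classes that meet $S$, and let $s(S)=\sup_n s_n(S)$.
\end{definition}

Since $X$ is not small, $s_0(S)=0$ and $\Pi_1$ is the partition into color classes. By induction, $\Pi_{n+1}$ refines $\Pi_n$. The algebra $\frk A$ is the union of the Boolean algebras generated by the $\Pi_n$. Note that $x$ and $x^*$ always have the same $n$-type.

For $x$ in a sort $S$, the set $N_S=N(x)\setminus S^-$ depends only on $S$. We call $\{Z\in\Pi_n:Z\subseteq N_S\}$ the \emph{base $n$-type} of $S$.

\begin{lemma}\label{lem:crude}
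Let $S$ be a sort.
\begin{enumerate}
\item If $S$ is not of the form $A_i$ or $A_i'$, then all but at most $s_n(S^-)$ points of $S$ have the base $n$-type.
\item In all cases, at most $4(s_n(S^-)+1)$ members of $\Pi_{n+1}$ meet $\wh S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x\in S$, the type $\tau_n(x)$ consists of the base $n$-type together with some small $n$-classes that meet $S^-$. In the case of (1) we have $N(x)\cap S^-=\{x^-\}$, so each of the latter classes belongs to $\tau_n(x)$ for at most one $x\in S$. If $S$ is $A_i$ or $A_i'$, the types $\tau_n(x)$, $x\in S$, form a chain under inclusion. In both cases at most $s_n(S^-)+1$ types occur on $\wh S$, and there are four colors.
\end{proof}

By (2), a bound on $s(S)$ for one sort spreads around the whole cycle. So our task is to prove the following lemma, where $b=2^{120}+3$.

\begin{lemma}\label{lem:key}
There is a sort $S$ with $s(S)<b$.
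\end{lemma}

Until the proof of Lemma~\ref{lem:key} is complete, we assume toward a contradiction that
\begin{equation}\label{eq:star}
s(S)\ge b\quad\text{for every sort }S.\tag{$*$}
\end{equation}
Call a point $x$ of a sort \emph{live} if $c(x)\ne c(x^*)$. A point of a small $n$-class is live, since otherwise its twin would be in the same class. Thus every sort has at least $b$ live points.

Some color class is small, for otherwise $\Pi_n=\Pi_1$ for all $n\ge1$ and $s(S)=0$ for all $S$. Fix a color $\alpha$ whose class $Z_0$ is small. After rotating the cycle, we may assume that $Z_0$ lies in block $0$.

\begin{definition}
A block $i\ne0$ is \emph{rich} if each of the three colors other than $\alpha$ occurs at least twice in $\wh{U_i}$.
\end{definition}

\begin{lemma}\label{lem:rich}
At most one block is rich.
\end{lemma}

\begin{proof}
Suppose that blocks $r$ and $r'$ are rich, where $0<r<r'<K$. We will find a subalgebra containing $\frk A$ in which no small set meets $U_{r'}$.

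Order the sorts linearly from $P_0$ to $F_{K-1}$, and give $x^*$ the same position as $x$. Say that $Y'$ \emph{lies after} $Y$ if every point of $Y'$ has a later position than every point of $Y$. By Lemma~\ref{lem:small}, if $Z$ is a small subset of a block $i<K-1$, then $D(Z)$ lies after $Z$. Moreover, apart from twins, $D(Z)$ is contained in block $i$ or in $P_{i+1}$.

Starting from $Z_0$, define small sets $Z_k$ and sets $Y_k=D(Z_k)$ as follows. If some color class intersects $Y_k$ in a small set, let $Z_{k+1}$ be one such intersection. Otherwise stop. Each $Z_{k+1}$ lies after $Z_k$, and the color $\alpha$ occurs in no $Y_k$. The sequence can enter block $r$ only with a set $Z_k\subseteq P_r$. In that case $\wh{U_r}\subseteq Y_k$, and the sequence stops because block $r$ is rich. So we obtain finite sequences $Z_0,\dots,Z_l$ and $Y_0,\dots,Y_l$, and none of these sets meets $\wh{U_{r'}}$.

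We first check that for $j<k$, either $Y_k\subseteq Y_j$ or $Y_k\cap Y_j=\varnothing$. Consider the case of Lemma~\ref{lem:small} that applies to $Z_k$, and let $i$ be the block of $Z_k$.
\begin{itemize}
\item In case (a), $Y_k$ consists of a point and its twin, and $Y_j$ contains both or neither.
\item In case (b), the set $Z_j$ lies before the sort $M_i$ or $M_i'$ met by $Z_k$. If $Z_j\subseteq P_i$, then $Y_k\subseteq\wh{U_i}\subseteq Y_j$. Otherwise $Y_k$ lies after $Y_j$.
\item In case (c), $Z_j$ lies in an earlier block, and $Y_k$ lies after $Y_j$.
\end{itemize}
It follows that the \emph{cells}
\[
Y^\circ=X\setminus\bigcup_kY_k,\qquad Y_j^\circ=Y_j\setminus\bigcup_{k>j}Y_k\quad(j\le l)
\]
partition $X$, and that every $Y_j$ is a union of cells. Call a nonempty intersection of a cell with a color class a \emph{piece}. We claim that every small piece is one of $Z_0,\dots,Z_l$.

The cell $Y^\circ$ contains $Z_0$ and $\wh{U_{r'}}$. As block $r'$ is rich, $Z_0$ is its only small piece. The cell $Y_l^\circ=Y_l$ has no small piece, since the sequence stopped at $l$. Let $j<l$. Each $Y_k$ with $k>j$ lies after $Z_{j+1}$, so $Z_{j+1}$ is a piece of $Y_j^\circ$. If case (a) applies to $Z_j$, then $Y_j\setminus Z_{j+1}$ is a single twin, and there is no other small piece.

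Otherwise $Y_j\supseteq\wh S$, where $S$ is $C_i$ or $C_i'$ in case (b), and $S=F_i$ in case (c). A set $Y_k$ with $k>j$ can meet $\wh S$ only if $Z_k$ contains a point $z\in S^-$, and then $Y_k=\wh{\{z^+\}}$. This happens for at most one $k$. Also, $Z_{j+1}$ contains at most one point of $\wh S$. Therefore, there are two live points of $S$ that belong to $Y_j^\circ\setminus Z_{j+1}$ together with their twins. Neither $\alpha$ nor the color of $Z_{j+1}$ occurs in $Y_j^\circ\setminus Z_{j+1}$. Hence each of the two remaining colors occurs twice in $Y_j^\circ\cap\wh S$, and the corresponding pieces are not small. This proves the claim.

Since $D(Z_k)=Y_k$ is a union of pieces, the unions of pieces form a subalgebra of $\frk F^+$. It contains the color classes, and hence contains $\frk A$. So every small $n$-class is a union of small pieces, and cannot meet $U_{r'}$. Thus $s(F_{r'})=0$, contradicting \eqref{eq:star}.
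\end{proof}

\begin{definition}
A block is \emph{special} if, for some $n$, it contains a small $(n+1)$-class whose points have empty $n$-type. A block is \emph{bad} if it is special or rich, and \emph{good} otherwise.
\end{definition}

For a fixed color, the set of points of that color with empty $n$-type decreases with $n$. Once it is small, it remains inside one block. So there are at most four special blocks, and by Lemma~\ref{lem:rich} at most five bad ones. Block $0$ is special, as witnessed by $Z_0$.

Let block $i$ be good. The color $\alpha$ does not occur in $\wh{U_i}$, and some other color occurs there at most once. Call the two remaining colors \emph{ordinary} for this block, and choose $e_i\in\wh{U_i}$ such that every other point of $\wh{U_i}$ has an ordinary color. For a sort $S$ of this block, put $\varepsilon(S)=1$ if $e_i\in S$, and $\varepsilon(S)=0$ otherwise.

\begin{lemma}\label{lem:good}
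Let block $i$ be good, and suppose that $s_n(S)\le b-3$ for all sorts $S$. Then:
\begin{enumerate}
\item $s_{n+1}(S)\le s_n(S^-)$ for $S\in\{P_i,M_i,M_i'\}$;
\item $s_{n+1}(S)\le s_n(S^-)+\varepsilon(S)$ for $S\in\{C_i,C_i',F_i\}$;
\item $s_{n+1}(S)\le\max(s_n(S^-)-1,0)+\varepsilon(S)$ for $S\in\{A_i,A_i'\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Throughout the proof, ``type'' means $n$-type and ``class'' means $(n+1)$-class.

(1) The base type of $S$ is empty. Since the block is not special, no point of $S$ with the base type lies in a small class. Now apply Lemma~\ref{lem:crude}(1).

(2) By Lemma~\ref{lem:crude}(1), at least three live points of $S$ have the base type. For two of them, neither the point nor its twin is $e_i$, so the point and its twin carry the two ordinary colors. Consequently,
\begin{equation}\label{eq:base}
\text{a class with an ordinary color and the base type of $S$ is not small,}\tag{$**$}
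\end{equation}
because it contains two points of $\wh{U_i}$. So a point of $S\setminus\{e_i\}$ that lies in a small class does not have the base type, and Lemma~\ref{lem:crude}(1) gives the inequality.

(3) We treat $S=A_i$; the case of $A_i'$ is the same. The types of the points of $A_i$ form a chain. Each of them contains the base type of $F_i$, which consists of the members of $\Pi_n$ contained in $P_i$. Each of them is contained in the base type of $C_i$, which consists of the members of $\Pi_n$ contained in $P_i\cup M_i$. These two base types differ by at most $s_n(M_i)$ elements. So at most $\max(s_n(M_i)-1,0)$ members of the chain are different from both. By \eqref{eq:base}, a point of $A_i\setminus\{e_i\}$ that lies in a small class has one of these intermediate types.

It remains to see that each type accounts for at most one such class. Otherwise there are $x,y\in A_i\setminus\{e_i\}$ of the same type that lie in different small classes, so $x$ and $y$ carry the two ordinary colors. One of $x^*,y^*$ is not $e_i$. It has an ordinary color and the same type as $x$ and $y$, so it belongs to one of the two small classes. This is impossible for a twin.
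\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
There are at most five bad blocks and $K=2^{123}$, so there is a run of $2^{120}$ consecutive good blocks. Let $j$ be its last block. Put $t_j=1$ and, going around the cycle from $j+1$, put
\[
t_i=\begin{cases}8^8\,t_{i-1}&\text{if block $i$ is bad},\\ \max(t_{i-1}-1,1)&\text{if block $i$ is good}.\end{cases}
\]
All these numbers are at most $8^{40}=2^{120}$. The run of good blocks therefore brings the value back to $1$, and the recurrence also holds for $i=j$.

We now assign a number $u(S)$ to each sort. Put $u(F_i)=t_i$. For the other seven sorts of block $i$, taken in order, put $u(S)=8u(S^-)$ if the block is bad. If it is good, let $u(S)$ be the right-hand side of the corresponding inequality of Lemma~\ref{lem:good}, with $u(S^-)$ in place of $s_n(S^-)$.

Applying the same rule to $F_i$ gives a number that does not exceed $u(F_i)$. This is clear in a bad block. In a good block, with $t=t_{i-1}\geq 1$, the rule gives
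\[
\max\bigl(t-2+\varepsilon(A_i)+\varepsilon(C_i),\,0\bigr)+\varepsilon(A_i')+\varepsilon(C_i')+\varepsilon(F_i),
\]
which is at most $\max(t-1,1)$ because at most one of the values of $\varepsilon$ is nonzero. Also $u(S)\le t$ throughout a good block. Hence $u(S)\le2^{120}=b-3$ for all $S$.

We claim that $s_n(S)\le u(S)$ for all $n$ and $S$. This is clear for $n=0$. For sorts of good blocks, the induction step is Lemma~\ref{lem:good}. For a sort $S$ of a bad block we have $u(S^-)\ge1$, so Lemma~\ref{lem:crude}(2) gives
\[
s_{n+1}(S)\le4(u(S^-)+1)\le8u(S^-)=u(S).
\]
Thus $s(S)\le b-3$ for all $S$, which contradicts \eqref{eq:star}.
\end{proof}

\begin{theorem}\label{thm:main}
The variety generated by $\frk F^+$ is $2$-finite but not $3$-finite. In particular, $2$-finiteness does not imply local finiteness for varieties of unimodal algebras, even reflexive ones.
\end{theorem}

\begin{proof}
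The variety is not $3$-finite by Lemma~\ref{lem:three}. Every two-generated subalgebra $\frk A$ of $\frk F^+$ arises from a coloring with four colors. By Lemma~\ref{lem:key}, some sort $S$ has $s(S)<b$. Apply Lemma~\ref{lem:crude}(2) once to each sort, going around the cycle from $S$. We find that for every sort $S'$ and every $n$, at most $8^{8K}b$ members of $\Pi_n$ meet $\wh{S'}$. Hence $\frk A$ is finite, with at most $8K\cdot8^{8K}b$ atoms. This bound does not depend on the coloring, so Lemma~\ref{lem:malcev} applies.
\end{proof}

Repeating the relation $R$ gives an example with any positive number of modalities. We record two further consequences.

\begin{corollary}\
\begin{enumerate}
\item There is an infinite simple three-generated modal algebra whose two-generated subalgebras have bounded finite size.
\item There is a finitely axiomatizable normal extension of $\msf T$ that has finitely many nonequivalent formulas in two variables and is not locally tabular.
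\end{enumerate}
\end{corollary}

\begin{proof}
(1) For any $y,z\in X$ there is $x\in P_0$ with $z\notin N(x)$, and then $yRx^*Rz$. So $\lozenge\lozenge Z=X$ for all nonempty $Z$, and every subalgebra of $\frk F^+$ is simple. Take the subalgebra from Lemma~\ref{lem:three}.

(2) Let $\bb V$ be the variety generated by $\frk F^+$. Choose terms representing the finitely many elements of its free two-generated algebra, including the two generators. The operation tables of this algebra are then expressed by finitely many identities. Together with $a\le\lozenge a$, they define a $2$-finite variety of modal algebras. It contains $\bb V$, so it is not locally finite.
\end{proof}

\section{Varieties of $\msf{S5}_2$-algebras}\label{sec:s52}

We now turn to positive results. In this section and the next, local finiteness is obtained from tree models. These were introduced for finite graphs in \cite{GHNOO19}, and we adapt the definition to frames.

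\begin{definition}
A \emph{tree model} of depth $d$ with $k$ labels for a frame $(X,R_1,\dots,R_m)$ consists of a labeling $X\to\{1,\dots,k\}$ and equivalence relations
\[
X^2={\sim_0}\supseteq{\sim_1}\supseteq\dots\supseteq{\sim_d}=\{(x,x):x\in X\}.
\]
We require that, for each $l$, whether $xR_ly$ holds depends only on the label of $x$, the label of $y$, and the largest $j$ with $x\sim_jy$.
\end{definition}

The proof of the next lemma is the usual counting of subtrees up to a threshold; compare \cite{GH15}.

\begin{lemma}\label{lem:tree}
Fix $d$, $k$, and the signature. The complex algebras of frames having a tree model of depth $d$ with $k$ labels generate a locally finite variety.
\end{lemma}

\begin{proof}
Given $n$ subsets of such a frame, record membership in them in the labels. There are now at most $k2^n$ labels. Let the \emph{shape} of a $\sim_d$-class be the label of its point. For $j<d$, let the shape of a $\sim_j$-class record, for each shape of $\sim_{j+1}$-classes, whether it has none, one, or at least two subclasses of that shape. The \emph{profile} of a point is the sequence of shapes of its $d+1$ classes. The number of profiles is bounded in terms of $d,k,n$. By Lemma~\ref{lem:malcev}, it suffices to show that the unions of sets of points with a given profile form a subalgebra.

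Let $x$ and $x'$ have the same profile, and let $xR_ly$. We need a point $y'$ with the profile of $y$ such that $x'R_ly'$. If $y=x$, take $y'=x'$. Otherwise let $j<d$ be largest with $x\sim_jy$. The $\sim_j$-classes of $x$ and $x'$ have the same shape, and so do their $\sim_{j+1}$-classes. Hence the $\sim_j$-class of $x'$ contains a $\sim_{j+1}$-class that omits $x'$ and has the shape of the $\sim_{j+1}$-class of $y$. Passing to subclasses of the appropriate shapes, we find in it a point $y'$ with the profile of $y$. Since $j$ is also largest with $x'\sim_jy'$, we have $x'R_ly'$.
\end{proof}

An \emph{$\msf{S5}_2$-algebra} is a Boolean algebra with two $\msf{S5}$-operators $\exists_1,\exists_2$. Its dual frame $(X,E_1,E_2)$ carries two equivalence relations.

\begin{definition}
The \emph{incidence graph} of $(X,E_1,E_2)$ is the bipartite multigraph on the disjoint union of $X/E_1$ and $X/E_2$ in which each $x\in X$ is an edge joining $E_1(x)$ and $E_2(x)$. Paths in this graph have no repeated vertices, and their length is the number of edges. Define one-variable formulas by
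\[
\sigma_0=\top,\qquad\sigma_{k+1}=\exists_1\bigl(p\wedge\exists_2(\neg p\wedge\sigma_k)\bigr).
\]
\end{definition}

\begin{theorem}\label{thm:s52}
For a variety $\bb V$ of $\msf{S5}_2$-algebras, the following are equivalent:
\begin{enumerate}
\item $\bb V$ is locally finite.
\item $\bb V$ is $1$-finite.
\item $\bb V\models\sigma_k\to\sigma_{k+1}$ for some $k$.
\item There is a finite bound on the lengths of paths in the incidence graphs of the frames $\frk A_*$, $\frk A\in\bb V$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (1) implies (2) is trivial. By induction, $\sigma_{k+1}\le\sigma_k$ holds in every $\msf{S5}_2$-algebra. So the $\sigma_k$ form a descending chain in the free one-generated algebra, and (2) implies (3).

Assume (3), and let $v_0,\dots,v_n$ be a path in the incidence graph of $\frk A_*$, where $\frk A\in\bb V$ and $n\geq 1$. Distinct $E_i$-classes are separated by clopen unions of $E_i$-classes. So there is a map $h$ from the vertices to $\{-2,-1,0,\dots,n\}$ such that
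\begin{itemize}
\item $h(v_t)=t$ for all $t\le n$;
\item $h$ is even on one side of the graph and odd on the other;
\item the maps $x\mapsto h(E_i(x))$, $i=1,2$, are locally constant.
\end{itemize}
Direct each edge toward the end at which $h$ is smaller, and evaluate $p$ as the clopen set
\[
g=\{x: h(E_1(x))>h(E_2(x))\}.
\]
Then $\sigma_m(g)$ is the union of the $E_1$-classes at which a directed path of length $2m$ starts. Since $h$ is bounded, this set is empty for large $m$. By (3), $\sigma_m(g)=\sigma_k(g)$ for all $m\ge k$, so $\sigma_k(g)=\varnothing$. But one of $v_{n-1},v_n$ is an $E_1$-class, and it starts a directed path of length $n-1$. Thus $n\le2k$, and (4) holds.

Assume (4), with all paths of length less than $\ell$. We use the standard depth-first forest (see \cite[Ch.~6]{NO12}). In each component of the incidence graph of $\frk A_*$ choose a root and delete it. In each component of what remains, choose a neighbor of the deleted root as its child, and continue in the same way. Every branch of the resulting forest is a path, so each vertex receives a level in $\{1,\dots,\ell\}$. Of the two ends of any edge, one is an ancestor of the other.

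For a point $x$, let $v(x)$ be its end of larger level, and label $x$ by the levels of $E_1(x)$ and $E_2(x)$. For $1\le j\le\ell+1$, put $x\sim_jy$ iff $x=y$ or $v(x)$ and $v(y)$ have a common ancestor at level $j$. Here a vertex counts as its own ancestor. Then $xE_iy$ iff $E_i(x)$ and $E_i(y)$ have the same level $j$ and $x\sim_jy$. So $\frk A_*$ has a tree model of depth $\ell+1$ with $\ell^2$ labels. Since $\frk A$ embeds into $(\frk A_*)^+$, Lemma~\ref{lem:tree} yields (1).
\end{proof}

\begin{remark}
The set $g$ in the proof is modeled on the generator of the Erd\H{o}s--Tarski algebra (see \cite[Sec.~5]{BM23}), which orients a complete bipartite graph along a linear order. A path in the incidence graph is a sequence of points related alternately by $E_1$ and $E_2$ that never returns to a class it has left. At the end of \cite{BM23} it is asked whether such alternation is the only cause of the failure of local finiteness. Condition (4) confirms this for $\msf{S5}_2$. The theorem also settles local finiteness for the varieties of $\msf{MS4}$-algebras of depth 2 in the range of the translation of \cite[Sec.~6]{BM23}, since that translation preserves and reflects local finiteness.
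\end{remark}

\section{Varieties of $\msf{KTB}$-algebras}\label{sec:ktb}

The dual frames of $\msf{KTB}$-algebras are reflexive and symmetric. We regard them as graphs by ignoring loops. A class of finite graphs has \emph{bounded shrub-depth} \cite{GHNOO19} if, for some $d$ and $k$, each of its members has a tree model of depth $d$ with $k$ labels.

To \emph{flip} a graph with respect to a partition of its vertices is to choose some unordered pairs of parts, not necessarily distinct, and complement the adjacency between the parts of each chosen pair. Let $H_t$ be the graph on $a_1,\dots,a_t,b_1,\dots,b_t$ with edges $a_ib_j$ for $i\le j$. A \emph{flipped $H_t$} is a flip of $H_t$ with respect to the partition into the $a_i$ and the $b_j$. Let $tP_t$ be the disjoint union of $t$ paths, each with $t$ vertices. A \emph{flipped $tP_t$} is a flip of $tP_t$ with respect to the partition whose $j$-th part consists of the $j$-th vertices of the paths.

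\begin{theorem}[M\"ahlmann \cite{Mah25}]\label{thm:mahlmann}
A class of finite graphs closed under induced subgraphs has bounded shrub-depth iff, for some $t$, it contains no flipped $H_t$ and no flipped $tP_t$.
\end{theorem}

\begin{lemma}\label{lem:flipped}
Let $\frk A$ be a $\msf{KTB}$-algebra and $t\geq 2$. If $\frk A_*$ has a flipped $tP_t$ or a flipped $H_{t+1}$ as an induced subgraph, then $\frk A$ has a two-generated subalgebra with at least $t$ elements.
\end{lemma}

\begin{proof}
The relation $R$ of $\frk A_*$ is closed. So any finitely many points have pairwise disjoint clopen neighborhoods such that, whenever two of the points are not adjacent, there is no edge between their neighborhoods. This property is preserved when the neighborhoods are shrunk.

Suppose that there is a flipped $tP_t$. Let $x_1,\dots,x_t$ and $y_1,\dots,y_t$ be two of its paths, and choose neighborhoods $X_j$ and $Y_j$ of these points as above. For $j=2,\dots,t$ in turn, intersect $X_j$ with $\lozenge X_i$ whenever $i<j$ and $x_jRx_i$, and with $\lozenge Y_i$ whenever $i<j$ and $x_jRy_i$. Treat $Y_j$ in the same way. Now for $j>i+1$, each point of $X_j\cup Y_j$ sees both or neither of $X_i$ and $Y_i$. All points of $X_{i+1}$ see exactly one of these sets, and all points of $Y_{i+1}$ see exactly the other.

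Put $W_i=\bigcup_{j>i}(X_j\cup Y_j)$. Then $X_{i+1}$ and $Y_{i+1}$ are, in some order,
\[
W_i\cap(\lozenge X_i\setminus\lozenge Y_i)\quad\text{and}\quad W_i\cap(\lozenge Y_i\setminus\lozenge X_i).
\]
By induction, the subalgebra generated by the four color classes $X_1$, $Y_1$, $W_1$, and the rest contains every $X_j$.

Suppose next that there is a flipped $H_{t+1}$. After renaming, we find distinct points $a_1,\dots,a_t,b_1,\dots,b_t$ with $a_iRb_j$ iff $j\le i$. Choose neighborhoods $A_i$ and $B_j$ as above. For $j=1,\dots,t$ in turn, first intersect $A_j$ with all $\lozenge B_i$, $i<j$, and then replace the pair $(A_j,B_j)$ by $(A_j\cap\lozenge B_j,\,B_j\cap\lozenge A_j)$. Since $R$ is symmetric, we now have $A_j\subseteq\lozenge B_i$ for $i\le j$, and $B_j\subseteq\lozenge A_j$. There is still no edge between $A_i$ and $B_j$ for $j>i$.

Take as color classes the union of the $A_j$, the union of the $B_j$ with $j$ even, the union of the $B_j$ with $j$ odd, and the rest. Suppose that $j<t$ and that the generated subalgebra contains $A_i$ and $B_i$ for all $i<j$. Then it contains $B=B_{j+1}\cup B_{j+3}\cup\cdots$, and hence also
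\[
A_j=\Bigl(\bigcup_{i\ge j}A_i\Bigr)\setminus\lozenge B\quad\text{and}\quad B_j=\Bigl(\bigcup_{i\ge j}B_i\Bigr)\cap\lozenge A_j.
\]
So it contains $A_j$ and $B_j$ for all $j<t$.
\end{proof}

\begin{theorem}\label{thm:ktb}
For a variety $\bb V$ of $\msf{KTB}$-algebras, the following are equivalent:
\begin{enumerate}
\item $\bb V$ is locally finite.
\item $\bb V$ is $2$-finite.
\item The finite induced subgraphs of the frames $\frk A_*$, $\frk A\in\bb V$, have bounded shrub-depth.
\end{enumerate}
\end{theorem}

\begin{proof}
That (1) implies (2) is trivial. That (2) implies (3) follows from Lemma~\ref{lem:malcev}, Lemma~\ref{lem:flipped}, and Theorem~\ref{thm:mahlmann}. Assume (3), with depth $d$ and $k$ labels. A tree model assigns one of finitely many values to each point and to each pair of points, and it involves one of finitely many rules for adjacency. Each condition on these data concerns at most three points. By compactness, every $\frk A_*$ with $\frk A\in\bb V$ has a tree model of depth $d$ with $k$ labels. Lemma~\ref{lem:tree} yields (1).
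\end{proof}

One generator does not suffice in Theorem~\ref{thm:ktb}.

\begin{example}
Let $X$ be the infinite $3$-regular tree, and let $N(x)$ be the set of neighbors of $x$. The relation $R$ given by $xRy$ iff $y\notin N(x)$ is reflexive and symmetric. Let $g\subseteq X$. If neither $g$ nor its complement is small, then $g$ generates a subalgebra with at most two atoms. So we may assume that $\varnothing\ne g\subseteq N(u)$ for some $u$. Consider the partition of $X$ into
\begin{itemize}
\item $g$, $N(v)$, and the rest, if $g=\{v\}$;
\item $g$, $\{u\}$, $\{w\}$, $N(w)\setminus\{u\}$, and the rest, if $g=N(u)\setminus\{w\}$ with $w\in N(u)$;
\item $g$, $\{u\}$, and the rest, if $g=N(u)$.
\end{itemize}
Two distinct vertices of a tree have at most one common neighbor, and it follows that each of these partitions is tuned. Thus $(X,R)^+$ generates a $1$-finite variety. On the other hand, let $Z=\{v_0,v_1,\dots\}$ be a ray. Then $Z\cap D(\{v_0\})=\{v_1\}$ and $Z\cap D(\{v_n\})=\{v_{n-1},v_{n+1}\}$ for $n\ge1$. So $Z$ and $\{v_0\}$ generate an infinite subalgebra.
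\end{example}

\section{Conclusion and future work}\label{sec:conclusion}

We have shown that the number of generators needed to test local finiteness is exactly one for $\msf{S5}_2$ and exactly two for $\msf{KTB}$, while for $\msf T$ no test with two generators exists.

These results do not determine the corresponding number for $\msf{MS4}$. The usual way to encode an arbitrary relation by a quasi-order and an equivalence relation replaces each point by several. This makes additional colors available, and Lemma~\ref{lem:three} shows that our frame does not withstand even a fifth color.

\begin{question}
Is every $2$-finite variety of $\msf{MS4}$-algebras locally finite?
\end{question}

For finitely axiomatizable varieties of $\msf{S4}$-algebras, local finiteness is decidable, because there is a least variety in which it fails. Theorem~\ref{thm:s52} shows that for $\msf{S5}_2$ the property is recursively enumerable, but it does not provide a decision procedure.

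\begin{question}
Is local finiteness decidable for finitely axiomatizable varieties of $\msf{S5}_2$-algebras?
\end{question}

\begin{thebibliography}{GHNOO19}

\bibitem[Bez02]{Bez02} N.~Bezhanishvili, \emph{Varieties of two-dimensional cylindric algebras. Part I: Diagonal-free case}, Algebra Universalis 48 (2002), 11--42.

\bibitem[BG05]{BG05} G.~Bezhanishvili and R.~Grigolia, \emph{Locally finite varieties of Heyting algebras}, Algebra Universalis 54 (2005), 465--473.

\bibitem[BM23]{BM23} G.~Bezhanishvili and C.~Meadors, \emph{Local finiteness in varieties of MS4-algebras}, arXiv preprint, 2023.

\bibitem[BRV01]{BRV01} P.~Blackburn, M.~de Rijke, and Y.~Venema, \emph{Modal Logic}, Cambridge University Press, 2001.

\bibitem[CZ97]{CZ97} A.~Chagrov and M.~Zakharyaschev, \emph{Modal Logic}, Oxford University Press, 1997.

\bibitem[GH15]{GH15} J.~Gajarsk\'y and P.~Hlin\v{e}n\'y, \emph{Kernelizing MSO properties of trees of fixed height, and some consequences}, Log. Methods Comput. Sci. 11 (2015).

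\bibitem[GHNOO19]{GHNOO19} R.~Ganian, P.~Hlin\v{e}n\'y, J.~Ne\v{s}et\v{r}il, J.~Obdr\v{z}\'alek, and P.~Ossona de Mendez, \emph{Shrub-depth: capturing height of dense graphs}, Log. Methods Comput. Sci. 15 (2019).

\bibitem[HQ23]{HQ23} T.~Hyttinen and D.~E.~Quadrellaro, \emph{Varieties of strictly $n$-generated Heyting algebras}, arXiv preprint, 2023.

\bibitem[M\"ah25]{Mah25} N.~M\"ahlmann, \emph{Forbidden induced subgraphs for bounded shrub-depth and the expressive power of MSO}, arXiv:2501.13903, 2025.

\bibitem[Mak75]{Mak75} L.~L.~Maksimova, \emph{Modal logics of finite slices}, Algebra i Logika 14 (1975), 304--319.

\bibitem[Mal73]{Mal73} A.~I.~Mal'cev, \emph{Algebraic Systems}, Springer, 1973.

\bibitem[Mea24]{Mea24} C.~Meadors, \emph{Local tabularity in MS4 with Casari's axiom}, arXiv:2412.01026, 2024.

\bibitem[NO12]{NO12} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez, \emph{Sparsity: Graphs, Structures, and Algorithms}, Springer, 2012.

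\bibitem[Seg71]{Seg71} K.~Segerberg, \emph{An Essay in Classical Modal Logic}, Uppsala University, 1971.

\bibitem[Sha21]{Sha21} I.~B.~Shapirovsky, \emph{Glivenko's theorem, finite height, and local tabularity}, J. Appl. Logics 8 (2021); arXiv:1806.06899.

\bibitem[Sha22]{Sha22} I.~B.~Shapirovsky, \emph{Sufficient conditions for local tabularity of a polymodal logic}, arXiv:2212.07213, 2022.

\bibitem[Sha25]{Sha25} I.~B.~Shapirovsky, \emph{Generalizations of the finite height criterion for local tabularity}, arXiv:2509.17612, 2025.

\bibitem[SS16]{SS16} I.~B.~Shapirovsky and V.~B.~Shehtman, \emph{Local tabularity without transitivity}, Advances in Modal Logic 11, College Publications, 2016, 520--534.

\bibitem[SS24]{SS24} I.~B.~Shapirovsky and V.~V.~Sliusarev, \emph{Locally tabular products of modal logics}, arXiv:2404.01670, 2024.

\end{thebibliography}

\end{document}
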